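# Multipermutation Codes in the Ulam Metric with Logarithmic Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the optimal redundancy of multipermutation codes in the Ulam metric for every fixed minimum distance. These codes protect flash memory blocks in which $n$ cells share $m$ ranks. One translocation can alter every rank, so Ulam balls are exponentially large in $m$. Earlier bounds and constructions accordingly spend at least order $m$ redundant bits whenever ranks are shared. We show that $\Theta(\log n)$ bits are necessary and sufficient, whatever the number of ranks. For growing distances, we determine the redundancy up to a factor of $O(\log m)$. We also present polynomial-time encoders and decoders.

## I. Introduction

Codes whose words are rearrangements of a fixed multiset go back to Slepian [1]. They returned to prominence with rank modulation [2], in which a flash memory stores data in the relative order of its cell charges. A large change in one charge moves a cell past many others. Farnoud, Skachek, and Milenkovic [3] modeled such events as *translocations* and showed that the appropriate distance is the Ulam distance.

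For ordinary permutations, few redundant bits suffice to correct few errors. Levenshtein [4] found perfect codes of Ulam distance two. For a fixed distance $t+1$, the optimal redundancy lies between $t\log n-O(1)$ and $2t\log n+O(1)$ [3], with refinements in [5], [6]. Constructions with redundancy $O(t\log n)$ appear in [6], [7], and explicit codes of linear distance in [8].

A physical cell supports far fewer than $n$ distinguishable charge levels. Farnoud and Milenkovic [9] therefore introduced Ulam codes in which each of $m=n/r$ ranks is shared by $r$ cells, and the order within a rank is uncontrolled. They gave bounds, as well as constructions based on designs and interleaving. Kong and Hagiwara [10], [11] derived further bounds from the sizes of Ulam spheres. Codes for deletions from a multipermutation regarded as a word with repeated symbols are given in [6]; that distance differs from the one in [9].

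Sharing ranks changes the problem substantially. When a cell moves from the first rank to the last, one cell of every other rank is promoted, and it can be any cell of that rank. A multipermutation thus has at least $r^m$ neighbors at distance one. Gilbert–Varshamov arguments then lose at least $m\log r$ bits, which is $n/2$ bits already for $r=2$. The constructions of [9] also lose a number of bits at least linear in $m$. To the best of our knowledge, no code of redundancy $o(m)$ was known for any $r\ge2$, even for distance two.

Here we show that this loss is unnecessary. Let $R(n,r,t)$ be the least redundancy of a code of minimum Ulam distance at least $t+1$. Our main result, Theorem 6, states that
$$
\frac t2\log\frac{n}{et}\;\le\;R(n,r,t)\;\le\;\min\Big\{t^2(3t+4)\log n,\;\; t\lceil\log m\rceil\lceil\log(n+1)\rceil\Big\}.
$$
Hence $R(n,r,t)=\Theta(\log n)$ for every fixed $t$, uniformly in $r$. Both upper bounds are attained, up to constant factors, with polynomial-time encoding and decoding (the first one for fixed $t$). For $t=1$ and $m=n^{o(1)}$, we also determine the leading constant. When $t$ and $m$ both grow, our bounds do not match: a factor of $O(\log m)$ remains.

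The proofs rest on one observation. An error may change the ranks of many cells, but at each boundary between ranks, all cells not hit by the error cross in the same direction. This permits checksums in which the changes cannot cancel.

Several of the tools are classical. The polynomial $\prod(v-x)^2$ comes from the theory of cyclic polytopes [12] and is used in nonnegative sparse recovery [13]. Matching a sign pattern by a low-degree polynomial is familiar from higher-order Varshamov–Tenengolts checksums [14]. The use of convex position is due to Behrend [15]. Our last construction is a form of multilevel coding [16], and its analysis examines the first stage at which two codewords differ, as is done for permutations in [17], [8].

Section II introduces the notation and describes the structure of nearby multipermutations. Section III contains the bounds on code size and the main theorem. Section IV presents the constructions, together with their encoders and decoders. Section V lists what remains open.

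## II. Preliminaries and Notation

### A. Multipermutations and codes

Let $[k]=\{1,\dots,k\}$. Logarithms are to base two. We write $(x)_k=x(x-1)\cdots(x-k+1)$, and use the standard bound $(x)_k\ge(x/e)^k$ for integers $1\le k\le x$.

Throughout, $n=mr$ with $m\ge2$, and $1\le t<n$. The elements of $[n]$ are called *cells*. An *$r$-regular multipermutation* is a map $f:[n]\to[m]$ that takes every value exactly $r$ times, and $f(v)$ is the *rank* of cell $v$. The number of such maps is
$$
N(n,r)=\frac{n!}{(r!)^m}.
$$

A *representation* of $f$ is an ordering of the cells along which $f$ is nondecreasing. When $f$ is stored, the order of the charges may be any one of its representations. For example, $(2,4,1,5,3,6)$ is one of the eight representations of $f=(2,1,3,1,2,3)$.

A *code* is a set $C$ of $r$-regular multipermutations. Its *redundancy* is $\log(N(n,r)/|C|)$.

### B. Translocation errors and the Ulam distance

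A *translocation* removes one entry of a permutation and reinserts it elsewhere. The Ulam distance between two permutations of $[n]$ is the least number of translocations taking one to the other. It equals $n$ minus the length of their longest common subsequence.

Following [9], the Ulam distance $\mathsf d_\circ(f,g)$ between two multipermutations is the least Ulam distance between a representation of $f$ and a representation of $g$. An $\mathsf{MPC}_\circ(n,r,d)$ code is a code in which distinct codewords have distance at least $d$. We let $A_\circ(n,r,d)$ be the largest size of such a code, so that
$$
R(n,r,t)=\log\frac{N(n,r)}{A_\circ(n,r,t+1)}.
$$

Our decoders handle both translocations and deletions. We say that a sequence $\omega$ is obtained from $f$ by *$p$ translocations and $q$ deletions* if there are disjoint sets of cells $E$ and $D$, with $|E|\le p$ and $|D|\le q$, such that:

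- $\omega$ is an ordering of $[n]\setminus D$;
- $f$ is nondecreasing along the entries of $\omega$ outside $E$.

The decoder can read $D$ from $\omega$, but it does not know $E$.

Two cells $u,v$ form a *discordant pair* for $f$ and $g$ if $f(u)<f(v)$ and $g(u)>g(v)$.

**Lemma 1.** *The distance $\mathsf d_\circ(f,g)$ is the least size of a set of cells that meets every discordant pair.*

*Proof:* The cells of a discordant pair appear in opposite orders in any representations of $f$ and $g$. Hence the complement of a common subsequence meets every discordant pair.

Conversely, suppose that $X$ meets every discordant pair. Sort the cells outside $X$ by the value of $f+g$. No two of them are discordant, so both $f$ and $g$ are nondecreasing along the resulting sequence. By inserting the cells of $X$ in suitable places, we can extend this sequence to a representation of $f$, and also to one of $g$. These have a common subsequence of length $n-|X|$. ∎

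### C. Cuts of nearby multipermutations

For $0\le i\le m$, define the $i$th *cuts* of $f$ and $g$ as
$$
F_i=\{v:f(v)\le i\},\qquad G_i=\{v:g(v)\le i\}.
$$
Both have size $ir$. In counting the sign changes of a sequence, we ignore its zero terms.

**Lemma 2.** *Suppose that $X$ meets every discordant pair of $f$ and $g$, and that $1\le|X|\le t$. Let*
$$
\varphi_i=|F_i\setminus X|-|G_i\setminus X|.
$$
*Then:*

1. *$|F_i\setminus G_i|=|G_i\setminus F_i|\le t$ for every $i$.*
2. *For every $i$, one of the sets $F_i\setminus X$ and $G_i\setminus X$ contains the other.*
3. *The sequence $\varphi_0,\dots,\varphi_m$ has at most $t-1$ sign changes.*

*Proof:* The sets $F_i\setminus G_i$ and $G_i\setminus F_i$ have the same size. Every cell of the first is discordant with every cell of the second, so one of the two sets is contained in $X$. This proves the first two claims.

For the third, note that
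$$
\varphi_i=|G_i\cap X|-|F_i\cap X|.
$$
Both terms on the right increase monotonically from $0$ to $|X|$. Hence $\varphi_0=\varphi_m=0$ and $\sum_i|\varphi_{i+1}-\varphi_i|\le2t$. A nonzero integer sequence that starts and ends at zero and has $k$ sign changes has total variation at least $2k+2$. Thus $k\le t-1$. ∎

As an illustration, move cell 2 in $(2,4,1,5,3,6)$ to obtain $(4,1,5,3,2,6)$. This changes
$$
f=(2,1,3,1,2,3)\quad\text{into}\quad g=(1,3,2,1,2,3).\tag{1}
$$
We may take $X=\{2\}$. The cuts are $F_1=\{2,4\}$, $G_1=\{1,4\}$, $F_2=\{1,2,4,5\}$, and $G_2=\{1,3,4,5\}$. Every rank is affected, but $\varphi_1=\varphi_2=-1$ have the same sign.

## III. Bounds on the Size of Multipermutation Codes

### A. Anticode bounds

We begin with the usual averaging argument.

**Lemma 3.** *If $K$ is a set of multipermutations with pairwise distances at most $t$, then $R(n,r,t)\ge\log|K|$.*

*Proof:* Relabeling the cells preserves $\mathsf d_\circ$ and acts transitively on the multipermutations. An $\mathsf{MPC}_\circ(n,r,t+1)$ code $C$ meets each relabeled copy of $K$ in at most one element. For a uniformly random relabeling, the expected size of the intersection is $|C||K|/N(n,r)$. ∎

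**Lemma 4.** *We have $R(n,r,t)\ge t\log(m/e)$. If $t\le r$, we also have $R(n,r,t)\ge\log\binom{r+t}{t}$. Consequently,*
$$
R(n,r,t)\ge\frac t2\log\frac n{et}.
$$

*Proof:* Fix a set $X$ of $t$ cells and an ordering of the other cells. Insert $X$ into this ordering in all $(n)_t$ ways. The resulting permutations represent multipermutations with pairwise distances at most $t$. Each multipermutation arises at most $r^t$ times, since it confines each cell of $X$ to $r$ positions. We obtain at least $(n)_t/r^t\ge(m/e)^t$ distinct multipermutations, and Lemma 3 gives the first bound.

Next, let $t\le r$. Fix the cells of ranks $3,\dots,m$, and fix $r-t$ cells of rank 1. From the remaining $r+t$ cells, choose any $t$-subset $Y$ to complete rank 1, and give rank 2 to the rest. For two such choices $Y$ and $Y'$, every discordant pair meets $Y$. Lemmas 1 and 3 give the second bound.

In particular, $R(n,r,t)\ge t\log(r/t)$, an inequality that is trivial for $t>r$. Averaging it with the first bound proves the last claim. ∎

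### B. The size of balls

The next lemma shows why counting neighbors cannot come close to Lemma 4. For a detailed study of sphere sizes, see [10], [11].

**Lemma 5.** *Every multipermutation has at least $r^m$ multipermutations at distance one.*

*Proof:* Given $f$, choose one cell of each rank. Give rank $m$ to the chosen cell $x$ of rank 1, and decrease the rank of each other chosen cell by one. The $r^m$ choices give distinct multipermutations $g\ne f$.

If $u,v\ne x$ and $f(u)<f(v)$, then
$$
g(u)\le f(u)\le f(v)-1\le g(v).
$$
So every discordant pair contains $x$, and Lemma 1 applies. ∎

The Gilbert–Varshamov bound therefore guarantees no more than $N(n,r)/r^m$ codewords, for any distance larger than one.

### C. The optimal redundancy

**Theorem 6.** *For all $n=mr$ with $m\ge2$, and all $1\le t<n$,*
$$
\frac t2\log\frac{n}{et}\le R(n,r,t)\le\min\Big\{t^2(3t+4)\log n,\;\;t\lceil\log m\rceil\lceil\log(n+1)\rceil\Big\}.
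$$
*Moreover:*

1. *For every fixed $t$, $R(n,r,t)=\Theta(\log n)$, uniformly in $r$.*
2. *For $t\le n/8$, $R(n,r,t)$ is $\Omega\big(t\log\frac nt\big)$ and $O\big(t\log\frac nt\cdot\log m\big)$. In particular, it is $\Theta\big(t\log\frac nt\big)$ for every fixed $m$.*
3. *If $m=n^{o(1)}$, then $R(n,r,1)=(1+o(1))\log n$.*

*Proof:* The lower bounds follow from Lemma 4. For the third item, that lemma gives $R(n,r,1)\ge\log(r+1)>\log n-\log m$. The upper bounds follow from the constructions in Propositions 7, 8, and 10 below. ∎

## IV. Constructions

The constructions below partition the set of all multipermutations into a small number of codes. The largest part then has small redundancy. In Subsections D and E, we replace this pigeonhole step by efficient encoders.

### A. Construction based on power sums

For $1\le a\le2t$ and $0\le b\le t-1$, define
$$
S_{a,b}(f)=\sum_{i=1}^{m-1}i^b\sum_{v\in F_i}v^a,\qquad M_{a,b}=t\,n^am^{b+1}.
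$$
The *checksum* of $f$ is the array of residues $S_{a,b}(f)\bmod M_{a,b}$.

**Proposition 7.** *The multipermutations with any given checksum form an $\mathsf{MPC}_\circ(n,r,t+1)$ code. One of these codes has redundancy at most*
$$
t^2(2t+1)\log n+t^2(t+1)\log m+2t^2\log t\;\le\;t^2(3t+4)\log n.\tag{2}
$$

*Proof:* Suppose that $f\neq g$ have the same checksum and that $\mathsf d_\circ(f,g)\le t$. Let $X$ be the set given by Lemma 1, and define $\varphi_i$ as in Lemma 2.

By the first part of Lemma 2,
$$
|S_{a,b}(f)-S_{a,b}(g)|\le t\,n^a\sum_{i=1}^{m-1}i^b<M_{a,b}.
$$
Hence $S_{a,b}(f)=S_{a,b}(g)$ as integers. The same equality holds for $a=0$, because $|F_i|=|G_i|$. By linearity,
$$
\sum_{i=1}^{m-1}Q(i)\Delta_i=0,\qquad\text{where }\;\Delta_i=\sum_{v\in F_i}P(v)-\sum_{v\in G_i}P(v),\tag{3}
$$
for all real polynomials $P$ and $Q$ with $\deg P\le2t$ and $\deg Q\le t-1$.

We choose
$$
P(v)=\prod_{x\in X}(v-x)^2.
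$$
This polynomial vanishes on $X$ and is positive on all other cells. Since $F_i\setminus X$ and $G_i\setminus X$ are nested, $\Delta_i$ is positive, negative, or zero exactly when $\varphi_i$ is.

The sequence $\varphi_i$ has at most $t-1$ sign changes. Place one half-integer root at each of them and choose the leading sign appropriately. This gives a polynomial $Q$ of degree at most $t-1$ such that $Q(i)\varphi_i>0$ whenever $\varphi_i\ne0$.

With these choices, all terms of (3) are nonnegative, and the $i$th term is positive unless $\varphi_i=0$. Therefore $\varphi_i=0$ for all $i$. By nestedness, $F_i\setminus X=G_i\setminus X$ for all $i$, so $f$ and $g$ agree outside $X$.

Finally, $S_{a,0}(f)=\sum_v(m-f(v))v^a$. It follows that
$$
\sum_{x\in X}(f(x)-g(x))\,x^a=0,\qquad 0\le a\le|X|-1.
$$
This is a nonsingular Vandermonde system. So $f$ and $g$ also agree on $X$, a contradiction.

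The number of possible checksums is at most $\prod_{a,b}M_{a,b}$, and the logarithm of this product is the left side of (2). ∎

For the pair in (1), the first moments agree: $S_{1,0}(f)=S_{1,0}(g)=18$. The second moments are $66$ and $68$. Their difference is $(1-2)^2+(3-2)^2$, with one positive term from each affected cut.

For fixed $t$, these codes can be decoded in polynomial time. Suppose that $\omega$ results from $p$ translocations and $q$ deletions, where $2p+q\le t$. Try every set $E$ of at most $p$ cells and every assignment of ranks to $E\cup D$. Each feasible choice determines the remaining ranks from the order of $\omega$. This produces $O(n^pm^{p+q})$ candidates, one of which is the stored codeword. Two candidates obtained from $E$ and $E'$ have no discordant pair outside $E\cup E'\cup D$, so their distance is at most $t$. Hence exactly one of the candidate multipermutations has the correct checksum.

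### B. Construction based on points in convex position

For $t=1$, Proposition 7 gives redundancy $3\log n+2\log m$. Replacing the parabola $(v,v^2)$ by a paraboloid of higher dimension yields the optimal leading term when $m=n^{o(1)}$.

**Proposition 8.** *There is an $\mathsf{MPC}_\circ(n,r,2)$ code of redundancy $\log n+O(\sqrt{\log n\log m})$.*

*Proof:* Let $T=\lceil\sqrt{\log n/\log m}\,\rceil$ and $B=\lceil n^{1/T}\rceil$. Choose an injection $w:[n]\to\{0,\dots,B-1\}^T$. Classify multipermutations by
$$
\sum_vf(v)w(v)\bmod mB\qquad\text{and}\qquad\sum_vf(v)\|w(v)\|^2\bmod mTB^2,
$$
where the first residue is taken coordinatewise.

Suppose that $\mathsf d_\circ(f,g)=1$, with $X=\{x\}$ and, without loss of generality, $f(x)\le g(x)$. Let $I=\{i:f(x)\le i<g(x)\}$. By Lemma 2, $G_i=F_i$ for $i\notin I$. For $i\in I$, the cut $G_i$ is obtained from $F_i$ by replacing $x$ with some cell $y_i\ne x$. Since $f\ne g$, the set $I$ is nonempty.

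Up to sign, the two unreduced sums differ between $f$ and $g$ by
$$
\sum_{i\in I}\big(w(y_i)-w(x)\big)\qquad\text{and}\qquad\sum_{i\in I}\big(\|w(y_i)\|^2-\|w(x)\|^2\big).
$$
All entries of these differences are smaller in absolute value than the corresponding moduli. If $f$ and $g$ were in the same class, both differences would vanish. Subtracting from the second twice the inner product of the first with $w(x)$ would then give
$$
\sum_{i\in I}\|w(y_i)-w(x)\|^2=0.
$$
This is impossible, since $w$ is injective.

As $B\le2n^{1/T}$, the logarithm of the number of classes is at most
$$
\log n+T(1+\log m)+\log(4mT)+\frac{2\log n}{T}=\log n+O(\sqrt{\log n\log m}).\qquad∎
$$

### C. Construction based on binary codes in the Hamming metric

We now turn to large distances. Start with the interval of ranks $[m]$. In each round, split every current interval $J$ into its first $\lceil|J|/2\rceil$ elements and its remaining elements, discarding empty parts. After $L=\lceil\log m\rceil$ rounds, all intervals are singletons.

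The $j$th *layer* of $f$ is the vector $c_j(f)\in\mathbb F_2^n$ whose $v$th entry is $0$ if $f(v)$ falls in the first part in round $j$, and $1$ otherwise. The *blocks* of round $j$ are the sets $f^{-1}(J)$, where $J$ ranges over the intervals present at the start of that round. They are determined by the first $j-1$ layers.

In a block $B$, the $j$th layer has $n_0(B)$ zeros and $n_1(B)$ ones. These numbers depend only on $J$ and $r$. Either $n_1(B)=0$, or
$$
n_1(B)\le n_0(B)\le2n_1(B).\tag{4}
$$

The later layers of two nearby multipermutations may differ in many positions. The first layer in which they differ cannot.

**Lemma 9.** *Let $f\ne g$, and let $j$ be the least index with $c_j(f)\ne c_j(g)$. Then the Hamming distance between $c_j(f)$ and $c_j(g)$ is at most $2\,\mathsf d_\circ(f,g)$.*

*Proof:* The blocks of round $j$ are the same for $f$ and $g$. Let $X$ be a smallest set meeting every discordant pair.

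In a block $B$, let $U$ be the set of cells whose bit is $0$ for $f$ and $1$ for $g$. Let $V$ be the set of cells for which the reverse holds. The two layers have the same weight on $B$, so $|U|=|V|$. Every cell of $U$ is discordant with every cell of $V$, so $X$ contains $U$ or $V$. Thus $|U|+|V|\le2|X\cap B|$. Summing over the blocks completes the proof. ∎

Let $H$ be a $\kappa\times n$ parity-check matrix of a binary code of minimum Hamming distance at least $2t+1$. Consider the code
$$
C=\{f:\;Hc_j(f)=s_j\text{ for all }j\in[L]\},\tag{5}
$$
where each syndrome $s_j$ is either a constant or a prescribed function of $c_1(f),\dots,c_{j-1}(f)$.

**Proposition 10.** *The code (5) is an $\mathsf{MPC}_\circ(n,r,t+1)$ code. For suitable constant syndromes, its redundancy is at most $\kappa\lceil\log m\rceil$.*

*Proof:* Let $j$ be the first layer in which two distinct codewords differ. Their earlier layers agree, so their $j$th layers have the same syndrome and differ in at least $2t+1$ positions. By Lemma 9, their Ulam distance exceeds $t$. The bound on the redundancy holds because there are $2^{\kappa L}$ choices of constant syndromes. ∎

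We use two standard choices of $H$ [18].

- Shortened BCH codes give $\kappa\le t\lceil\log(n+1)\rceil$. They correct any $a$ errors and $b$ erasures with $2a+b\le2t$ in polynomial time.
- For $2t\le n$, Varshamov's bound gives $\kappa\le2t\log\frac{en}{2t}+1$.

These choices yield the remaining upper bounds in Theorem 6. For example, with $n=4088$ cells and $m=8$ ranks, $72$ redundant bits suffice to correct one translocation.

The code (5) can be decoded one layer at a time.

**Lemma 11.** *If $H$ defines a shortened BCH code and the syndromes $s_j$ are computable in polynomial time, then (5) can be decoded from $p$ translocations and $q$ deletions in polynomial time whenever $2p+q\le t$.*

*Proof:* Suppose that the first $j-1$ layers are known, so that $s_j$ and the blocks of round $j$ are known. Consider a block $B$, and let $n_0=n_0(B)$, $p_B=|E\cap B|$, and $q_B=|D\cap B|$.

List the cells of $B\setminus D$ in the order given by $\omega$. Label the cells in positions at most $n_0-q_B$ with $0$, and those in positions greater than $n_0$ with $1$. Declare all other cells of $B$ erased. There are at most $2q_B$ erasures.

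Call a cell *undisturbed* if it is outside $D\cup E$. In the list, all undisturbed cells with true bit $0$ precede all undisturbed cells with true bit $1$. So at most one of the following two cases occurs.

- *An undisturbed one is labeled $0$.* Then all undisturbed zeros, of which there are at least $n_0-q_B-p_B$, lie in the first $n_0-q_B$ positions. At most $p_B$ of these positions contain other cells.
- *An undisturbed zero is labeled $1$.* Then the first $n_0$ positions contain no undisturbed one, so they contain at least $n_0-p_B$ undisturbed zeros. At most $p_B$ undisturbed zeros come later.

Hence at most $p_B$ undisturbed cells are mislabeled, and the block contains at most $2p_B$ errors.

Over all blocks, we obtain $c_j(f)$ with at most $2p$ errors and $2q$ erasures. Since $2(2p)+2q\le2t$, decoding in the coset with syndrome $s_j$ recovers $c_j(f)$. ∎

### D. Efficient encoding for arbitrary distances

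An encoder for (5) must satisfy the parity checks while keeping a prescribed weight in every block. We achieve both by using swaps of pairs of cells as parity bits.

**Proposition 12.** *For all $n,r,t$, there is an $\mathsf{MPC}_\circ(n,r,t+1)$ code of redundancy at most $6t\lceil\log m\rceil\lceil\log(n+1)\rceil$ that can be encoded and decoded in time polynomial in $n$.*

*Proof:* Let $h_1,\dots,h_n$ be the columns of a BCH parity-check matrix $H$ with $\kappa\le t\lceil\log(n+1)\rceil$ rows. Suppose that the first $j-1$ layers have been chosen.

By a fixed greedy rule, choose a maximal family of disjoint pairs of cells subject to three conditions:

- each pair lies within one block;
- each block $B$ contains $k_B\le n_1(B)$ pairs;
- the vectors $h_u+h_v$, one for each pair $\{u,v\}$, are linearly independent.

Let $W$ be the span of these vectors. Note that $\sum_Bk_B\le\kappa$.

Call a binary vector *admissible* if it has weight $n_1(B)$ on every block $B$ and weight one on every chosen pair. We claim that the syndromes of all admissible vectors lie in one coset of $W$. Each pair $\{u,v\}$ contributes $h_u$ or $h_v$, and these agree modulo $W$. If $k_B=n_1(B)$, the unpaired cells of $B$ contribute nothing. Otherwise, maximality implies that their columns all agree modulo $W$, and exactly $n_1(B)-k_B$ of them contribute. This proves the claim.

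Let $s_j$ be the syndrome of the lexicographically first admissible vector. It can be computed in polynomial time from the earlier layers. Every assignment of the correct weights to the unpaired cells extends uniquely to an admissible vector with syndrome $s_j$, and the extension is found by solving a linear system.

It remains to count these assignments. For a block with $k=k_B\ge1$, inequality (4) gives
$$
\frac{\binom{n_0+n_1}{n_1}}{\binom{n_0+n_1-2k}{n_1-k}}=\frac{(n_0+n_1)_{2k}}{(n_0)_k(n_1)_k}\le\left(\frac{e^2(n_0+n_1)^2}{n_0n_1}\right)^k\le\left(\frac{9e^2}{2}\right)^k<2^{6k}.
$$
Let
$$
N_j=\prod_B\binom{n_0(B)+n_1(B)}{n_1(B)}.
$$
This number does not depend on the earlier layers, and $\prod_jN_j=N(n,r)$. The number of assignments is thus always at least $N_j'=\lceil2^{-6\kappa}N_j\rceil$.

A message is a tuple in $[N_1']\times\dots\times[N_L']$. The encoder maps its $j$th entry to an assignment by enumerative coding [19], and then completes the $j$th layer. The resulting code is a subcode of (5) with redundancy at most $6\kappa L$. Lemma 11 recovers the layers, and inverting the enumeration recovers the message. ∎

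### E. Efficient encoding for fixed distances

To make Proposition 7 constructive, we store the checksum in the relative order of a few cells and protect it by Proposition 12. The set of ranks occupied by these cells continues to carry data. This keeps the total loss at $O(\log n)$.

**Proposition 13.** *For every fixed $t$ and all sufficiently large $n$, there is an $\mathsf{MPC}_\circ(n,r,t+1)$ code of redundancy $O(t^3\log n)$ that can be encoded and decoded in polynomial time. The bound is uniform in $r$.*

*Proof:* The checksum of Subsection A can be written with $S=\lceil t^2(3t+4)\log n\rceil$ bits. Let $\ell_0$ be the least integer with $\ell_0\log\ell_0\ge4S$. Define
$$
(m',k)=\begin{cases}(\ell_0,\,1),&m\ge\ell_0,\\[2pt]\big(m,\,\lceil4S/(m\log m)\rceil\big),&m<\ell_0,\end{cases}
\qquad\text{and}\qquad\ell=km'.
$$
In both cases, $4S\le\ell\log m'=O(S)$, and $\ell\to\infty$ as $n\to\infty$. For large $n$ we have $\ell\le n$, and hence $k\le r$.

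Apply Proposition 12 to the $k$-regular multipermutations of the cells $[\ell]$. Since
$$
N(\ell,k)\ge(m'!)^k\ge(m')^{\ell/2},
$$
we obtain a code $C'$ of distance at least $t+1$ with
$$
\log|C'|\ge\Big(\frac\ell2-12t\lceil\log(\ell+1)\rceil\Big)\log m'\ge\frac\ell4\log m'\ge S
$$
for large $n$. So checksums can be encoded injectively as codewords of $C'$.

Partition $[\ell]$ into sets $Z_1,\dots,Z_{m'}$ of size $k$. Let $\mathcal F$ be the set of $r$-regular multipermutations of $[n]$ that are constant on each $Z_j$, with values $i_1<\dots<i_{m'}$, respectively. Then
$$
|\mathcal F|=\binom m{m'}\frac{(n-\ell)!\,\big((r)_k\big)^{m'}}{(r!)^m}.
$$
Either $m'=m$, or $m'=\ell$ and $\binom m\ell\ge(m/\ell)^\ell$. In both cases,
$$
\frac{N(n,r)}{|\mathcal F|}\le\frac{(em)^\ell}{\binom m{m'}}\le(em')^\ell=2^{O(S)}.
$$

The encoder maps a message to an element $f_0\in\mathcal F$ by enumerative coding. It then encodes the checksum of $f_0$ as $h\in C'$. Let $\theta_h$ be the permutation of $[n]$ that maps $h^{-1}(j)$ increasingly onto $Z_j$ for every $j$ and fixes all cells outside $[\ell]$. The stored multipermutation is
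$$
f=f_0\circ\theta_h.
$$
Thus $f(v)=i_{h(v)}$ for $v\in[\ell]$.

Consider two distinct messages, with codewords $f=f_0\circ\theta_h$ and $g=g_0\circ\theta_{h'}$.

- If $h\ne h'$, every discordant pair of $h$ and $h'$ is discordant for $f$ and $g$. Hence $\mathsf d_\circ(f,g)\ge\mathsf d_\circ(h,h')>t$.
- If $h=h'$, then $f_0\ne g_0$ have the same checksum. By Proposition 7, $\mathsf d_\circ(f,g)=\mathsf d_\circ(f_0,g_0)>t$.

The code therefore has $|\mathcal F|$ codewords and distance at least $t+1$.

To decode, restrict $\omega$ to $[\ell]$ and recover $h$, and with it the checksum of $f_0$. Applying $\theta_h$ to every entry of $\omega$ gives a sequence obtained from $f_0$ by the same numbers of translocations and deletions. The decoder of Subsection A then recovers $f_0$. ∎

**Remark 14.** The proofs of Propositions 7, 8, and 10 use only that all codewords have the same number of cells in each rank. These three constructions therefore apply without change to arbitrary multiplicity vectors.

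## V. Conclusion

We showed that multipermutation codes of any fixed Ulam distance require $\Theta(\log n)$ redundant bits, for every number of ranks, although their balls can have size exponential in $n$. This order is attained with polynomial-time encoding and decoding. For distances $t+1$ with $t\le n/8$, we determined the redundancy up to a factor of $O(\log m)$, and hence up to a constant factor when the number of ranks is fixed.

The joint dependence on $t$ and $m$ is not settled. For $t\le n^{1-\varepsilon}$ with fixed $\varepsilon>0$, our bounds differ by a factor of $O(\min\{t^2,\log m\})$. We do not know whether $O(t\log n)$ bits always suffice, as they do for ordinary permutations. This is open even for $r=2$.
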